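\documentclass[leqno,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amscd,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bt}{\bullet}
\newcommand{\OG}{\overline{G}}
\newcommand{\tp}{\widetilde{\partial}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Xf}{X^{\mathrm{fin}}}
\newcommand{\Xe}{X^{\mathrm{ell}}}
\newcommand{\Xh}{X^{\mathrm{hyp}}}
\newcommand{\CA}{C(\cA_\Gamma)_{[\phi]}}
\numberwithin{equation}{section}

\begin{document}
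\title{Cyclic Homology of Crossed Products and Lifted Bar Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cyclic homology, crossed product, group homology, Euler class}
\subjclass[2020]{19D55, 20J06}

\begin{abstract}
We give a short proof of Ponge's theorem, which computes by explicit
quasi-isomorphisms the cyclic homology of the crossed product of a unital
algebra over $k\supset\Q$ by a discrete group. No Eilenberg-Zilber theorem is
used. For an element $\phi$ of infinite order with centralizer $G$, we lift the
bar complex of $G/\langle\phi\rangle$ to $G$. The lifted boundary does not square
to zero. Its defect is measured by the Euler cocycle and is cancelled by Connes'
operator $B$. The resulting complex computes the component of $\phi$, carries the
periodicity operator at the level of chains, and does not require the action to
be good. The spectral sequences of Feigin-Tsygan and Getzler-Jones and the module
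structure of Nistor follow.
\end{abstract}

\maketitle

\section*{Introduction}
The cyclic homology of Connes~\cite{Co85} and Tsygan~\cite{Ts} replaces de Rham
cohomology on noncommutative spaces, and crossed products
$\cA_\Gamma=\cA\rtimes\Gamma$ are among the basic examples of such spaces. Their
cyclic homology splits into components indexed by the conjugacy classes $[\phi]$
of $\Gamma$. Burghelea~\cite{Bu} determined these components for group rings. For
general $\cA$, spectral sequences converging to them were found by
Feigin-Tsygan~\cite{FT} and Getzler-Jones~\cite{GJ}, and Nistor~\cite{Ni} related
the periodicity operator to an Euler class. Actions on manifolds were studied by
Connes~\cite{Co94}, Brylinski-Nistor~\cite{BN} and Crainic~\cite{Cr}, and actions
on varieties by Brodzki-Dave-Nistor~\cite{BDN}. See also Puschnigg~\cite{Pu} for
the periodic theory.

Ponge~\cite{Po} carried out the computation at the level of chains. Let $G$ be
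the centralizer of $\phi$, put $\OG=G/\langle\phi\rangle$, and let
$\alpha:C^\phi(\cA)\to\sC$ be a quasi-isomorphism from the $\phi$-twisted
Hochschild complex to a $\phi$-parachain complex. His theorem
\cite[Theorems 5.2, 6.2 and 7.7]{Po} joins the cyclic complex of the component
$\CA$, by explicit quasi-isomorphisms, to
\begin{itemize}
\item the cyclic complex of the invariants $\sC^G$, if $G$ is finite;
\item the cyclic complex of the bar complex $C(G,\sC^\phi)$, if $\phi$ has finite
order;
\item the bar complex $C(\OG,\sC)$ with its differential twisted by the Euler
cocycle, if $\phi$ has infinite order and acts trivially on $\sC$. In this case
the periodicity operator becomes the cap product with the Euler class.
\end{itemize}

The proof in~\cite{Po} passes through a cylindrical module. It rests on an
Eilenberg-Zilber theorem for bi-paracyclic modules and on a perturbation theory
for para-$S$-modules, both deferred to separate work (see~\cite{Po2}). The
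infinite order case also uses homotopy equivalences of Marciniak~\cite{Ma} and
Kassel~\cite{Ka}, a homotopy between the periodicity operator and the Euler
cocycle (compare~\cite{Ji}), and, for Nistor's theorem, a paracyclic coproduct.
Our purpose is to prove the theorem without these tools. Besides textbook
homological algebra, we use only the fact that Connes' complex $C^\lambda$
computes cyclic homology over $\Q$.

The three complexes above are values $X(\sC)$ of three functors $X$. The
component $\CA$ is the module of $G$-coinvariants of
$D=k[\Gamma^{\bt+1}]\otimes C^\phi(\cA)$, and forgetting the group variables is a
quasi-isomorphism $\pi:D\to C^\phi(\cA)$. In every case the theorem is proved by
the diagram
\begin{equation*}
 X(\sC)\xleftarrow{\ X(\alpha\pi)\ }X(D)\xrightarrow{\ \rho\ }\CA^\natural .
\end{equation*}
The two ends are those of~\cite{Po}, but the middle term is different, and both
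arrows have one-line formulas. The left arrow is a quasi-isomorphism by
functoriality, and the right one because $G$ acts freely on $\Gamma$. Explicit
inverses come from a geometric series.

The main point is the definition of $X$ when $\phi$ has infinite order. We write
down the bar differential of $\OG$ and let each element of $\OG$ act through a
chosen lift to $G$. The square of this operator is $-(1-\phi^{-1})U$, where $U$
lifts the cap product with the Euler cocycle. Since $bB+Bb=1-\phi^{-1}$, adding
$\pm(b+BU)$ gives a differential. This works for every $\phi$-parachain complex,
in particular for $D$, and $\rho$ carries $U$ exactly to the periodicity operator.
As a by-product, the hypothesis of~\cite{Po} that the action be good disappears
(Theorem~\ref{thm:infinite}).

Several ingredients are old. Presenting a component as the coinvariants of a free
object, and comparing coinvariants with group hyperhomology, is the method
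of~\cite{FT,Ni,BN,Cr}; Sections~\ref{sec:cover}--\ref{sec:finite-order} are that
method written out on chains. The projectivity of Connes' complex over $k\OG$ was
observed for $\cA=k$ by Marciniak~\cite{Ma}. Lifting a resolution across a
non-zero-divisor and dividing the square of the lift is Eisenbud's construction
of cohomology operators~\cite{Ei}. Our complex is an instance of the triangular
$S$-modules of~\cite{Po}, and Lemma~\ref{lem:series} is an elementary case of the
perturbation lemma~\cite{BrR}. What we believe to be new is the use of the lifted
bar complex in cyclic homology, together with the map $\rho$.

Section~\ref{sec:background} fixes notation and proves two lemmas.
Section~\ref{sec:X} defines the functors $X$, and Section~\ref{sec:cover} treats
$D$ and the left arrow. Sections~\ref{sec:finite}--\ref{sec:infinite} treat the
right arrow in the three cases. Section~\ref{sec:geometry} covers locally convex
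algebras, manifolds and varieties.

\section{Background on Mixed Complexes and Group Homology}\label{sec:background}
We work over a commutative ring $k\supset\Q$, with complexes in non-negative
degrees. General references are~\cite{BrK,Lo}.

\subsection{Mixed complexes and paracyclic modules}
For a mixed complex $(C,b,B)$ we write $C^\natural=\bigoplus_{j\geq0}Cv^j$, where
$v$ has degree $2$. The operator $S$ lowers the exponent of $v$ by one and kills
$Cv^0$, and the differential is $b+BS$. The periodic complex is
$\varprojlim_SC^\natural$. The two homologies are related by Milnor's exact
sequence
\begin{equation}\label{eq:milnor}
 0\to\varprojlim\nolimits^1_S\HC_{\bt+1}(C)\to\HP_\bt(C)\to
 \varprojlim\nolimits_S\HC_\bt(C)\to0 .
\end{equation}
Hence a quasi-isomorphism of cyclic complexes that commutes with $S$ induces a
quasi-isomorphism of periodic complexes.

Let $\phi$ be a central element of a group $G$, and put $T=\phi^{-1}\in kG$. A
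\emph{$\phi$-parachain complex} is a graded $kG$-module $\sC$ with $kG$-linear
operators $b$ and $B$, of degrees $-1$ and $1$, such that
\begin{equation*}
 b^2=B^2=0,\qquad bB+Bb=1-T .
\end{equation*}
Maps of such complexes are $kG$-linear and commute with $b$ and $B$.
Quasi-isomorphisms are understood with respect to $b$.

A \emph{$\phi$-paracyclic module} has faces $d_j$, degeneracies $s_j$, an extra
degeneracy $s$ and a rotation $t$, all $kG$-linear. They obey the axioms of a
cyclic module, except that $t^{m+1}=T$ in degree $m$. In that degree put
$b=\sum_{j\leq m}(-1)^jd_j$, $b'=\sum_{j<m}(-1)^jd_j$, $\tau=(-1)^mt$ and
$N=1+\tau+\cdots+\tau^m$. The usual identities read
\begin{equation}\label{eq:identities}
 b(1-\tau)=(1-\tau)b',\qquad b'N=Nb,\qquad b's+sb'=1,\qquad (1-\tau)N=1-T .
\end{equation}
As $sb's$ is a contraction of $b'$ with square zero, the operator
$B=(1-\tau)sb'sN$ yields a $\phi$-parachain complex. This is the convention
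of~\cite{Po}. On a cyclic module, $B$ agrees with Connes' operator modulo
degenerate chains.

We write $C^\lambda$ for the complex $(C/(1-\tau)C,b)$. If $C$ is a cyclic module
over $k\supset\Q$, then the projection $\pr:C^\natural\to C^\lambda$, which kills
$Cv^j$ for $j>0$, is a quasi-isomorphism \cite[\S\S2.1 and 2.5]{Lo}.

\subsection{A geometric series}
We call a chain map \emph{split acyclic} when it comes with a graded $k$-linear
section $\iota$ and a $k$-linear contraction $h$ of its kernel. Neither has to be
equivariant, and $\iota$ need not be a chain map.

\begin{lemma}\label{lem:series}
Let $f$ be a chain map with a graded linear section $\iota$, and denote the
differentials by $\delta$. Suppose that $\ker f$ has an auxiliary grading by
non-negative integers, and that $\delta=\delta_0+\delta_1$ on $\ker f$, where
$\delta_1$ strictly lowers this grading. Suppose also that
$\delta_0h+h\delta_0=1$ for an operator $h$ on $\ker f$ which preserves it. Put
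$R=-(\delta_1h+h\delta_1)$. Then
\begin{equation}\label{eq:series}
 f^\vee=\iota-\sum_{n\geq0}hR^n(\delta\iota-\iota\delta)
\end{equation}
is a chain map, $ff^\vee=1$, and $f^\vee f$ is homotopic to the identity.
\end{lemma}
\begin{proof}
The operator $R=1-\delta h-h\delta$ commutes with $\delta$, and it is locally
nilpotent because it lowers the auxiliary grading. So $\tilde h=\sum hR^n$
satisfies $\delta\tilde h+\tilde h\delta=1$ on $\ker f$. The map
$c=\delta\iota-\iota\delta$ takes values in $\ker f$ and anticommutes with
$\delta$. Thus
$\delta f^\vee-f^\vee\delta=c-(\delta\tilde h+\tilde h\delta)c=0$, and clearly
$ff^\vee=1$. Finally, $1-f^\vee f$ is a chain map with values in $\ker f$, so
$\tilde h(1-f^\vee f)$ is a homotopy from it to zero.
\end{proof}

Note that $f^\vee$ and the homotopy commute with $S$ whenever $f$, $\iota$, $h$
and $\delta$ do.

\subsection{Group homology}
Let $C_p(H)=k[H^{p+1}]$ be the standard resolution of a group $H$. For a
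$kH$-module $M$ put $C_p(H,M)=(C_p(H)\otimes M)_H$, the subscript denoting
coinvariants. Writing $[g_1|\cdots|g_p]x$ for the class of
$(1,g_1,g_1g_2,\ldots)\otimes x$ identifies $C_p(H,M)$ with $k[H^p]\otimes M$, and
\begin{multline}\label{eq:bar}
 \partial[g_1|\cdots|g_p]x=[g_2|\cdots|g_p]g_1^{-1}x
 +\sum_{0<j<p}(-1)^j[g_1|\cdots|g_jg_{j+1}|\cdots|g_p]x\\
 +(-1)^p[g_1|\cdots|g_{p-1}]x .
\end{multline}
If $(E,b)$ is a complex of $kH$-modules, then $C(H,E)$ is the total complex, with
differential $\partial+(-1)^pb$. If $E$ is a mixed complex, then so is $C(H,E)$,
with second differential $(-1)^pB$. The augmentation $\varepsilon:C(H,E)\to E_H$
is the quotient map for $p=0$ and is zero for $p>0$.

\begin{lemma}\label{lem:induced}
Suppose that every $E_q$ is a direct summand of an induced module $kH\otimes V$.
Then $\varepsilon:C(H,E)\to E_H$ has an explicit homotopy inverse
$\varepsilon^\vee$. If $E$ is a mixed complex, the same holds for
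$\varepsilon:C(H,E)^\natural\to(E_H)^\natural$, compatibly with $S$.
\end{lemma}
\begin{proof}
For $M=kH\otimes V$, the augmentation $C(H,M)\to M_H$ is the map
$C(H)\otimes V\to V$. It is split acyclic, with section $x\mapsto(1)\otimes x$ and
contraction $(g_0,\ldots,g_p)\otimes x\mapsto(1,g_0,\ldots,g_p)\otimes x$. For a
direct summand of $M$, compose these with the equivariant projection onto it. Now
apply Lemma~\ref{lem:series} with $\delta_0=\partial$, the auxiliary grading being
the total degree minus $p$.
\end{proof}

\section{The Complexes $X(\sC)$}\label{sec:X}
In this section $\phi$ is a central element of a group $G$, and $\sC$ is a
$\phi$-parachain complex. We attach a chain complex to $\sC$ in each of three
situations.

\subsection{Finite order}
The invariants $\sC^G$ and $\sC^\phi$ are mixed complexes, since $T=1$ on them. We
put
\begin{equation*}
 \Xf(\sC)=(\sC^G)^\natural\quad\text{if $G$ is finite},\qquad
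 \Xe(\sC)=C(G,\sC^\phi)^\natural\quad\text{if $\phi$ has finite order}.
\end{equation*}
The second complex is written $\Tot(C^\flat(G,\sC^\phi))^\natural$ in~\cite{Po}.

\subsection{Infinite order}
Suppose that $\phi$ has infinite order, and put $\OG=G/\langle\phi\rangle$. Choose
a lift $\tilde g\in G$ of each $g\in\OG$, and define integers $\omega(g_1,g_2)$ by
\begin{equation*}
 \tilde g_1\tilde g_2=\phi^{\,\omega(g_1,g_2)}\,\widetilde{g_1g_2}.
\end{equation*}
The cocycle $\omega$ represents the Euler class $e_\phi\in H^2(\OG,k)$ of the
central extension $\langle\phi\rangle\to G\to\OG$.

On $\bigoplus_pk[\OG^p]\otimes\sC$ define $\tp$ by formula~\eqref{eq:bar}, with
$g_1^{-1}x$ replaced by $\tilde g_1^{-1}x$. Define also $U=0$ for $p<2$, and
\begin{equation*}
 U[g_1|\cdots|g_p]x=[g_3|\cdots|g_p]\;
 \frac{1-T^{\omega(g_1,g_2)}}{1-T}\;(\widetilde{g_1g_2})^{-1}x\qquad(p\geq2).
\end{equation*}
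The fraction is a Laurent polynomial in $T$, whose value at $T=1$ is
$\omega(g_1,g_2)$.

The faces that make up $\tp$ satisfy all the identities $d_id_j=d_{j-1}d_i$,
$i<j$, except $d_0d_1=d_0d_0$. Therefore
\begin{equation*}
 \tp^2[g_1|\cdots|g_p]x=[g_3|\cdots|g_p]
 \bigl(\tilde g_2^{-1}\tilde g_1^{-1}-(\widetilde{g_1g_2})^{-1}\bigr)x
 =-(1-T)U[g_1|\cdots|g_p]x .
\end{equation*}
Since $\tp$ commutes with its own square, $(1-T)(\tp U-U\tp)=0$. Both $\tp$ and
$U$ are matrices with entries in $kG$, and the identities just obtained hold for
these matrices. As $1-T$ is not a zero-divisor in $kG$, we get $\tp U=U\tp$.

The operators $\tp$ and $U$ commute with $b$ and $B$. Hence
\begin{equation}\label{eq:delta}
 \delta=\tp+(-1)^p(b+BU)
\end{equation}
satisfies $\delta^2=\tp^2+(bB+Bb)U=0$ and commutes with $U$. We denote by
$\Xh(\sC)$ the complex $\bigoplus_pk[\OG^p]\otimes\sC$ with this differential.

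\begin{remark}\label{rmk:invariant}
If $\phi$ acts trivially on $\sC$, then $\tp=\partial$, and $U$ is the cap product
$\omega\smallfrown-$ on the first two variables. So $\Xh(\sC)$ is $C(\OG,\sC)$
with differential $\partial+(-1)^pb+(-1)^pB(\omega\smallfrown-)$. This is the
complex $\Tot(C^\sigma(\OG,\sC))$ of~\cite{Po}.
\end{remark}

\subsection{Functoriality}
Each of the three functors has the form
\begin{equation}\label{eq:shape}
 X(\sC)=\bigoplus_{n\geq0}W_n\otimes\nu\sC,\qquad
 \delta=(-1)^nb+\delta_1 ,
\end{equation}
where the $W_n$ are free $k$-modules, $\nu$ is a central idempotent of $kG$, and
$\delta_1$ strictly lowers $n$. For $\Xf$, $\Xe$ and $\Xh$ respectively, $n$ is
$2j$, $p+2j$ and $p$, while $\nu$ is the average over $G$, the average over
$\langle\phi\rangle$, and $1$.

\begin{proposition}\label{prop:functorial}
Let $f$ be a map of $\phi$-parachain complexes.
\begin{enumerate}
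\item If $f$ is a quasi-isomorphism, then so is $X(f)$.
\item If $f$ is split acyclic with respect to $b$, then $X(f)$ has an explicit
homotopy inverse $X(f)^\vee$. For $\Xf$ and $\Xe$, this inverse and the homotopy
commute with $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The filtration by $n$ is finite in each degree. On its quotients, $X(f)$ is a
direct sum of copies of $\nu f$, and $\nu f$ is a direct summand of $f$.

(2) Apply Lemma~\ref{lem:series} with the auxiliary grading $n$, the section
$1\otimes\nu\iota$, and the operator $(-1)^n\otimes\nu h$ on
$\ker X(f)=X(\ker f)$.
\end{proof}

\section{Conjugacy Classes and the Free Cover $D$}\label{sec:cover}
Let a group $\Gamma$ act on a unital $k$-algebra $\cA$. The crossed product is
$\cA_\Gamma=\bigoplus_{\psi\in\Gamma}\cA u_\psi$, with
$u_\psi u_{\psi'}=u_{\psi\psi'}$ and $u_\psi a=(\psi a)u_\psi$. Its cyclic module
is the direct sum, over the conjugacy classes, of the cyclic submodules $\CA$
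spanned by the tensors $a^0u_{g_0}\otimes\cdots\otimes a^mu_{g_m}$ with
$g_0\cdots g_m\in[\phi]$. We fix $\phi\in\Gamma$, and from here on $G$ is its
centralizer.

The $\phi$-paracyclic module $C^\phi(\cA)$ is $\cA^{\otimes(m+1)}$ in degree $m$,
with the diagonal action of $G$. On $a=a^0\otimes\cdots\otimes a^m$, the face
$d_j$, $j<m$, multiplies $a^j$ by $a^{j+1}$, the degeneracy $s_j$ inserts $1$
after $a^j$, and
\begin{equation*}
 ta=\phi^{-1}a^m\otimes a^0\otimes\cdots\otimes a^{m-1},\qquad
 d_m=d_0t,\qquad sa=1\otimes a .
\end{equation*}

Put $D_m=k[\Gamma^{m+1}]\otimes C_m^\phi(\cA)$, with the diagonal action of $G$,
and write its generators as $(\psi_0,\ldots,\psi_m;a)$. The structural operators
act on $a$ as above. On the tuple, $d_j$ omits $\psi_j$, $s_j$ repeats it, $s$
inserts $\phi^{-1}\psi_m$ in front, and $t$ gives
$(\phi^{-1}\psi_m,\psi_0,\ldots,\psi_{m-1})$. Thus $D$ is a $\phi$-paracyclic
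module, and $D_G$ is a cyclic module. We need three facts about $D$.

First, $D_m=kG\otimes V_m$ is an induced module. Here $V_m$ is spanned by the
generators whose entry $\psi_0$ lies in a fixed set of representatives of
$G\backslash\Gamma$.

Second, consider the map
\begin{equation*}
 \mu(\psi_0,\ldots,\psi_m;a)=
 u_{\psi_m}^{-1}u_\phi\,a^0u_{\psi_0}\otimes u_{\psi_0}^{-1}a^1u_{\psi_1}
 \otimes\cdots\otimes u_{\psi_{m-1}}^{-1}a^mu_{\psi_m}.
\end{equation*}
It is constant on $G$-orbits. Using $a^mu_\phi=u_\phi(\phi^{-1}a^m)$, one reads
off that it commutes with $d_j$, $s_j$, $s$ and $t$. The factors on the right have
group degrees $g_0=\psi_m^{-1}\phi\psi_0$ and $g_j=\psi_{j-1}^{-1}\psi_j$, whose
product is $\psi_m^{-1}\phi\psi_m$. Conversely, if $g_0\cdots g_m\in[\phi]$, then
the equation $g_0\cdots g_m=\psi_m^{-1}\phi\psi_m$ determines $\psi_m$ up to left
multiplication by $G$, and then $\psi_j=\phi^{-1}\psi_mg_0\cdots g_j$. For a fixed
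tuple, $\mu$ applies an automorphism to each $a^j$. Hence $\mu$ induces an
isomorphism of cyclic modules $D_G\simeq\CA$, and we identify the two.

Third, $\pi(\psi_0,\ldots,\psi_m;a)=a$ is a map of $\phi$-paracyclic modules
$D\to C^\phi(\cA)$. It has the section $\iota a=(1,\ldots,1;a)$. The prism
operator
\begin{equation*}
 h(\psi_0,\ldots,\psi_m;a)=\sum_{j=0}^m(-1)^j
 (\underbrace{1,\ldots,1}_{j+1},\psi_j,\ldots,\psi_m;s_ja)
\end{equation*}
is the alternating sum of a simplicial homotopy, so $bh+hb=1-\iota\pi$. It
preserves $\ker\pi$, because $\pi h=\sum(-1)^js_j\pi$. Thus $\pi$ is split
acyclic.

For the rest of the paper we fix a quasi-isomorphism of $\phi$-parachain complexes
$\alpha:C^\phi(\cA)\to\sC$; the identity map is allowed. A map of $\phi$-parachain
complexes $\beta:\sC\to C^\phi(\cA)$ is a \emph{quasi-inverse} of $\alpha$ if it is
inverse to $\alpha$ once quasi-isomorphisms are inverted. It is a \emph{homotopy
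inverse} if both composites are homotopic to the identity through $kG$-linear
homotopies that anticommute with $B$. The functors $X$ preserve the first relation
by Proposition~\ref{prop:functorial}. They preserve the second because such a
homotopy $\sigma$ induces the homotopy $(-1)^n\otimes\sigma$. Applying
Proposition~\ref{prop:functorial} to $\pi$ now settles the left arrow in all
cases.

\begin{proposition}\label{prop:left}
Let $X$ be any of the functors of Section~\ref{sec:X} that is defined for
$(G,\phi)$.
\begin{enumerate}
\item The map $X(\alpha\pi):X(D)\to X(\sC)$ is a quasi-isomorphism.
\item The map $X(\pi)$ has the explicit homotopy inverse $J=X(\pi)^\vee$.
\item If $\beta$ is a quasi-inverse (resp.\ homotopy inverse) of $\alpha$, then
$JX(\beta)$ is a quasi-inverse (resp.\ homotopy inverse) of $X(\alpha\pi)$.
\end{enumerate}
For $\Xf$ and $\Xe$, all these maps and homotopies commute with $S$.
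\end{proposition}

\section{The Component $\CA$ (Finite Centralizer)}\label{sec:finite}
When $G$ is finite, averaging identifies $D_G$ with $D^G$. So $\mu$ is an
isomorphism from $\Xf(D)$ onto $\CA^\natural$, and Proposition~\ref{prop:left}
already gives \cite[Theorem~5.2]{Po}.

\begin{theorem}\label{thm:finite}
Suppose that $G$ is finite. Then
\begin{equation*}
 \mu(\psi_0,\ldots,\psi_m;a)\longmapsto\frac1{|G|}\sum_{g\in G}g\,\alpha(a)
\end{equation*}
defines a quasi-isomorphism $\CA^\natural\to(\sC^G)^\natural$. If $\beta$ is a
quasi-inverse (resp.\ homotopy inverse) of $\alpha$, then $\mu J\Xf(\beta)$ is a
quasi-inverse (resp.\ homotopy inverse) of this map. The same holds for the
periodic complexes. In particular,
$\HC_\bt(\cA_\Gamma)_{[\phi]}\simeq\HC_\bt(\sC^G)$ and
$\HP_\bt(\cA_\Gamma)_{[\phi]}\simeq\HP_\bt(\sC^G)$.
\end{theorem}

\section{The Component $\CA$ (Finite Order)}\label{sec:finite-order}
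When $\phi$ has finite order, $D^\phi=\nu D$ is a direct summand of $D$, and
$(D^\phi)_G=D_G$. Let $\rho$ be the augmentation $C(G,D^\phi)\to D_G$. It sends
$[\,]x$ to $\mu(x)$ and kills the chains with $p>0$. Lemma~\ref{lem:induced}
applies to it, since $D_m$ is induced. Together with Proposition~\ref{prop:left},
this proves \cite[Theorem~6.2]{Po}.

\begin{theorem}\label{thm:finite-order}
Suppose that $\phi$ has finite order. Then
\begin{equation*}
 C(G,\sC^\phi)^\natural\xleftarrow{\ 1\otimes\alpha\pi\ }
 C(G,D^\phi)^\natural\xrightarrow{\ \rho\ }\CA^\natural
\end{equation*}
are quasi-isomorphisms induced by maps of mixed complexes. The right arrow has the
explicit homotopy inverse $\rho^\vee$. If $\beta$ is a quasi-inverse (resp.\
homotopy inverse) of $\alpha$, then $J\Xe(\beta)$ is a quasi-inverse (resp.\
homotopy inverse) of the left arrow. The same holds for the periodic complexes. In
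particular,
\begin{equation*}
 \HC_\bt(\cA_\Gamma)_{[\phi]}\simeq\HC_\bt\bigl(C(G,\sC^\phi)\bigr),\qquad
 \HP_\bt(\cA_\Gamma)_{[\phi]}\simeq\HP_\bt\bigl(C(G,\sC^\phi)\bigr).
\end{equation*}
\end{theorem}

The complex $\bigoplus C_p(G,\sC_q^\phi)v^j$ is filtered by $q+2j$, by $p$, and by
$p+2j$. The first two differentials of the associated spectral sequences are
induced, up to sign, by $(\partial,\,b+BS)$, by $(b+BS,\,\partial)$, and by
$(b,\,\partial)$. This gives the three spectral sequences of
\cite[Corollary~6.4]{Po}. The first two go back to Getzler-Jones~\cite{GJ} and
Feigin-Tsygan~\cite{FT}.

\begin{corollary}
If $\phi$ has finite order, there are spectral sequences converging to
$\HC_{m+n}(\cA_\Gamma)_{[\phi]}$ whose terms $E^2_{m,n}$ are
\begin{equation*}
 \HC_m\bigl(H_n(G,\sC^\phi_\bt)\bigr),\qquad
 H_m\bigl(G,\HC_n(\sC^\phi)\bigr),\qquad
 \bigoplus_{j\geq0}H_{m-2j}\bigl(G,H_n(\sC^\phi)\bigr).
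\end{equation*}
\end{corollary}

\begin{remark}\label{rmk:cylindrical}
For $\phi$ of any order, \cite[Proposition~4.1 and Theorem~7.13]{Po} compare $\CA$
with the total mixed complex $Y(\sC)$ of a cylindrical complex. This is
$C(G,\sC)$ with second differential $B_\phi+(-1)^p\overline TB$, where $B_\phi$
raises $p$ by one and $\overline T$ is the action of $\phi^{-1}$ on $C(G)$. We do
not need $Y$, but the argument above covers it. Indeed, $Y(\sC)^\natural$ has the
form~\eqref{eq:shape} with $\nu=1$ and $n=p+2j$. Moreover, $\varepsilon B_\phi=0$
and $\varepsilon\overline T=\varepsilon$, so $\varepsilon:Y(D)\to D_G$ is a map of
mixed complexes, and the proof of Lemma~\ref{lem:induced} applies unchanged. Hence
$Y(\sC)\leftarrow Y(D)\to\CA$ induce quasi-isomorphisms of cyclic and of periodic
complexes.
\end{remark}

\section{The Component $\CA$ (Infinite Order)}\label{sec:infinite}
Throughout this section $\phi$ has infinite order and $X=\Xh$.

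\subsection{The map $\rho$}
Let $\varepsilon:X(D)\to D_G$ be the quotient map for $p=0$ and zero for $p>0$.
Since $\tp[g]x=[\,](\tilde g^{-1}x-x)$, we have $\varepsilon\tp=0$, and so
$\varepsilon\delta=b\varepsilon+B\varepsilon U$. Put
\begin{equation*}
 \rho(\xi)=\sum_{j\geq0}\varepsilon(U^j\xi)\,v^j\in(D_G)^\natural=\CA^\natural .
\end{equation*}
Then $\rho U=S\rho$. As $U$ commutes with $\delta$, we also have
$\rho\delta=(b+BS)\rho$. Explicitly, $\rho$ vanishes for odd $p$, and
\begin{equation}\label{eq:rho}
 \rho\bigl([g_1|\cdots|g_{2j}]x\bigr)=
 \omega(g_1,g_2)\,\omega(g_3,g_4)\cdots\omega(g_{2j-1},g_{2j})\,\mu(x)\,v^j .
\end{equation}

To see that $\rho$ is a quasi-isomorphism, let $\lambda:D\to D^\lambda$ be the
quotient map. By~\eqref{eq:identities}, $\phi$ acts trivially on $D^\lambda$, and
$\lambda B=0$. So $\lambda$ is a map of $\phi$-parachain complexes onto
$(D^\lambda,b,0)$, and $X(D^\lambda)$ is the ordinary bar complex
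$C(\OG,D^\lambda)$. Since $(D^\lambda)_{\OG}=(D_G)^\lambda$, we have a square of
chain maps
\begin{equation}\label{eq:square}
\begin{CD}
 X(D) @>{\rho}>> (D_G)^\natural\\
 @V{X(\lambda)}VV @VV{\pr}V\\
 C(\OG,D^\lambda) @>{\varepsilon}>> (D_G)^\lambda .
\end{CD}
\end{equation}
It commutes, because both composites are the quotient map for $p=0$ and zero for
$p>0$. We know that $\pr$ is a quasi-isomorphism. The next lemma deals with the
other two sides.

\begin{lemma}\label{lem:lambda}
The map $\lambda$ is split acyclic, and each $D^\lambda_m$ is a direct summand of
an induced $k\OG$-module.
\end{lemma}
\begin{proof}
As $t^{m+1}=\phi^{-1}$ and $\phi$ has infinite order, $t$ generates a free action
of $\Z$ on $\Gamma^{m+1}$. Let $F_m$ be the span of the generators of $D_m$ whose
tuple lies in a fixed fundamental domain. Then
$D_m=\bigoplus_{n\in\Z}\tau^nF_m$. So $\lambda$ maps $F_m$ isomorphically onto
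$D_m^\lambda$, which gives a section, and $1-\tau$ is injective. By
\eqref{eq:identities}, the well-defined operator $(1-\tau)x\mapsto(1-\tau)sx$ is a
contraction of $\ker\lambda=(1-\tau)D$.

The module $D_m/(1-T)D_m=k\OG\otimes V_m$ is induced. On it $\tau$ commutes with
$\OG$ and $\tau^{m+1}=1$. Hence $D_m^\lambda$ is isomorphic to the image of the
equivariant projection $N/(m+1)$.
\end{proof}

By Proposition~\ref{prop:functorial} and Lemma~\ref{lem:induced}, the left and
bottom sides of~\eqref{eq:square} have explicit homotopy inverses. Hence $\rho$ is
a quasi-isomorphism. With Proposition~\ref{prop:left} and
Remark~\ref{rmk:invariant}, this proves \cite[Theorem~7.7]{Po}, and extends it to
all actions.

\begin{theorem}\label{thm:infinite}
Suppose that $\phi$ has infinite order.
\begin{enumerate}
\item The maps
\begin{equation*}
 \Xh(\sC)\xleftarrow{\ 1\otimes\alpha\pi\ }\Xh(D)\xrightarrow{\ \rho\ }
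 \CA^\natural
\end{equation*}
are quasi-isomorphisms. The left one commutes with $U$, and $\rho U=S\rho$.
\item The map $X(\lambda)^\vee\varepsilon^\vee\pr$ is an explicit quasi-inverse of
$\rho$. If $\beta$ is a quasi-inverse (resp.\ homotopy inverse) of $\alpha$, then
$JX(\beta)$ is a quasi-inverse (resp.\ homotopy inverse) of the left arrow.
\item If $\phi$ acts trivially on $\sC$, then
$\HC_\bt(\cA_\Gamma)_{[\phi]}\simeq H_\bt\bigl(\Tot(C^\sigma(\OG,\sC))\bigr)$, and
under this isomorphism $S$ is the cap product with $e_\phi$.
\end{enumerate}
\end{theorem}

\begin{remark}
In part (3) one may replace $\omega$ by any $k$-valued cocycle
$\omega'=\omega+c\circ\partial$ representing $e_\phi$, as is done in~\cite{Po}.
Let $U'$ and $\delta'$ be the resulting operators, and put $\hat B=(-1)^pB$ and
$\hat c=c\smallfrown-$. Then $U'-U=\partial\hat c+\hat c\partial$, and $\hat c$
anticommutes with $(-1)^pb$ and $\hat B$. So $\Phi=1+\hat B\hat c$ is invertible
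and satisfies $\delta'\Phi=\Phi\delta$ and
$U'\Phi-\Phi U=\delta'\hat c+\hat c\delta$.
\end{remark}

The group $\OG$ acts on $H_q(\sC)$, because $1-T=bB+Bb$. Filtering $X(\sC)$ by $p$
therefore gives $E^1_{p,q}=C_p(\OG,H_q(\sC))$ with $d^1=\partial$. This is the
spectral sequence of Feigin-Tsygan~\cite{FT}, in the form of
\cite[Corollary~7.9 and Theorem~7.13]{Po}.

\begin{corollary}
If $\phi$ has infinite order, there is a spectral sequence
\begin{equation*}
 E^2_{p,q}=H_p\bigl(\OG,H_q(\sC)\bigr)\Longrightarrow
 \HC_{p+q}(\cA_\Gamma)_{[\phi]}.
\end{equation*}
When $b=0$ on $\sC$, the differential $d^2$ is induced by
$(-1)^pB(\omega\smallfrown-)$.
\end{corollary}

\subsection{The action of group cohomology}
The lifts $\tilde g$ enter only at the left end of a bar word, so the cap product
at the right end is still available. For a cochain $c\in C^n(\OG,k)$ put
\begin{equation*}
 c\triangleright[g_1|\cdots|g_p]x=
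 (-1)^{n(p-n)}c(g_{p-n+1},\ldots,g_p)\,[g_1|\cdots|g_{p-n}]x ,
\end{equation*}
and let this be zero for $p<n$. With the signs of \cite[Chapter~V]{BrK}, this is
an action of the cochain algebra on $X(\sC)$, natural in $\sC$. It commutes with
$U$, and it commutes in the graded sense with $(-1)^pb$ and $(-1)^pB$. The usual
proof of the Leibniz rule compares single faces and never composes two lifts, so
it is valid for $\tp$. Thus
\begin{equation*}
 \delta(c\triangleright\xi)=(dc)\triangleright\xi+(-1)^nc\triangleright\delta\xi,
 \qquad\text{where } dc=(-1)^{n+1}c\circ\partial .
\end{equation*}

On $X(D^\lambda)=C(\OG,D^\lambda)$, the operators $U$ and $\omega\triangleright-$
come from two equivariant chain maps $C(\OG)\to C(\OG)$ of degree $-2$, namely the
cap products with $\omega$ at the two ends. Both lift the cocycle $\omega$, so
they are equivariantly homotopic by the comparison theorem for resolutions
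\cite[\S I.7]{BrK}. Hence they agree on the homology of $X(D^\lambda)$. The
quasi-isomorphisms $X(\lambda)$ and $X(\alpha\pi)$ commute with both operators, so
they also agree on the homology of $X(D)$ and of $X(\sC)$. Using $\rho U=S\rho$
and~\eqref{eq:milnor}, we recover Nistor's theorem~\cite{Ni} in the chain level
form of \cite[Corollary~7.11 and Theorem~7.17]{Po}.

\begin{theorem}\label{thm:module}
Suppose that $\phi$ has infinite order. Then $\Xh(\sC)$ is a differential graded
module over $C^\bt(\OG,k)$. Through Theorem~\ref{thm:infinite}, this makes
$\HC_\bt(\cA_\Gamma)_{[\phi]}$ a module over $H^\bt(\OG,k)$, on which $e_\phi$
acts as $S$. If $e_\phi$ is nilpotent, then $\HP_\bt(\cA_\Gamma)_{[\phi]}=0$.
\end{theorem}

\section{Locally Convex Algebras, Manifolds and Varieties}\label{sec:geometry}
Let $\cA$ be a unital locally convex algebra on which $\Gamma$ acts by continuous
automorphisms, and let $\bC_m(\cA)$ be the completed projective tensor power. The
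chains of $\cA_\Gamma$ are completed in the variables $a^j$, so that
$\bC_m(\cA_\Gamma)=\bigoplus_{\Gamma^{m+1}}\bC_m(\cA)$. The operators of
Section~\ref{sec:cover} extend by continuity on each summand, and the identities
between them persist. No other property of $\cA$ was used. Hence all the results
of Sections~\ref{sec:finite}--\ref{sec:infinite} hold with $\bC$ in place of $C$.

Now let $M$ be a compact manifold and $\cA=C^\infty(M)$, with completed chains, or
let $M$ be a smooth complex affine variety and $\cA=\mathcal O(M)$. The action of
$\phi$ is \emph{clean} if the fixed-point set $M^\phi$ is smooth and if, at each
fixed point $x$, the space $T_xM^\phi$ equals $\ker(\phi'(x)-1)$ and is
complementary to the range of $\phi'(x)-1$. This always holds when $\phi$ has
finite order. For a clean action, the twisted Hochschild-Kostant-Rosenberg theorem
\cite{BN,BDN} states that
\begin{equation*}
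 \alpha(a^0\otimes\cdots\otimes a^m)=
 \frac1{m!}\,a^0da^1\wedge\cdots\wedge da^m\big|_{M^\phi}
\end{equation*}
is a quasi-isomorphism onto the de Rham mixed complex $(\Omega(M^\phi),0,d)$, on
which $\phi$ acts trivially. As in~\cite{Po}, we take this theorem as known. It is
needed only here. Inserting this $\alpha$ into Theorems~\ref{thm:finite},
\ref{thm:finite-order} and~\ref{thm:infinite} gives the computations of
\cite[\S\S10--11]{Po}.

\begin{corollary}
Suppose that $\phi$ acts cleanly on $M$. Then the cyclic complex of the component
of $\phi$ is joined by explicit quasi-isomorphisms to
\begin{enumerate}
\item $(\Omega(M^\phi)^G)^\natural$, if $G$ is finite;
\item $C(G,\Omega(M^\phi))^\natural$, if $\phi$ has finite order;
\item $C(\OG,\Omega(M^\phi))$ with differential
$\partial+(-1)^pd(\omega\smallfrown-)$, if $\phi$ has infinite order.
\end{enumerate}
In the first two cases the same holds for the periodic complexes. In the third,
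$S$ corresponds to $\omega\smallfrown-$.
\end{corollary}

\end{document}
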